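# A SHORT PROOF OF THE DECOMPOSITION CONJECTURE FOR THE QUANTIZED SCHUR ALGEBRA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Varagnolo and Vasserot which expresses the decomposition numbers of the quantized Schur algebra through the canonical basis of the Fock space. It uses the seminormal form and one application of the decomposition theorem. Neither the Lusztig conjecture nor Ariki's theorem is needed.

## 0. Introduction and general notations.

**0.1.** Let $\bar W^\lambda$ and $L^\mu$ be the Weyl modules and the simple modules of the quantized Schur algebra at a primitive $n$-th root of unity, in characteristic zero. Let $\mathbf b^+_\mu=\sum_\lambda e^+_{\lambda\mu}(v)|\lambda\rangle$ be the canonical basis of the level 1 Fock space. Leclerc and Thibon [LT, Conjecture 5.2] predicted that
$$[\bar W^\lambda:L^\mu]=e^+_{\lambda'\mu'}(1),$$
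and Varagnolo and Vasserot proved it [VV, Section 11].

Their proof rests on the Lusztig conjecture, hence on the Kazhdan-Lusztig equivalence and on the work of Kashiwara and Tanisaki. Leclerc [Le] deduces the formula from Ariki's theorem [A], using tilting modules and identities between Kazhdan-Lusztig polynomials. A third proof combines the equivariant $K$-theory of [VV, Section 12] with Schiffmann's theorem [S] on the Hall algebra; see [SoW] for a recent extension. The proof closest to ours is due to Stroppel and Webster [SW], and covers higher levels as well. They identify the Schur algebra with a quotient of a graded convolution algebra and construct a graded cellular basis of this quotient.

We also use a convolution algebra, but we need no presentation, basis or isomorphism theorem for it, and no classification of the perverse sheaves involved. Three observations replace these results.

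1. The affine Hecke algebra consists of the operators on polynomials which preserve a certain principal ideal. In geometry this ideal is generated by an Euler class, and it is preserved by functoriality. This gives a surjection from the convolution algebra to the Schur algebra.
2. The Weyl modules are graded, because $\mathbb C$ is algebraically closed in $\mathbb C((\hbar))$.
3. Their graded dimensions are read off from the seminormal form. They are the coefficients of some vectors of the Fock space which are visibly fixed by the involution.

The only deep result we quote is the decomposition theorem with relative hard Lefschetz, stated in 4.2. The standard facts on Weyl modules that we quote are listed in 2.2.

Several ingredients are borrowed. The operators of 1.2 are those of [VV, Section 8]; we prove the two properties we need. The passage from the affine Hecke algebra to a graded algebra by completion comes from [Lu], [BK1], [R], [W], and from [MS] for Schur algebras. Lemma 3.2 is a variant of the residue construction of [GKV]. The varieties of Section 4 appear in [MS] and [P], and their use follows [CG, Chapter 8]. The link between seminormal forms and gradings is due to Hu and Mathas [HM]; see also [EM]. The final step, which recognizes a canonical basis from a positive grading, is as in [BK2] and [SW].

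Sections 1 and 2 set up the two sides of the formula. Sections 3 and 4 construct the surjection, Section 5 computes the graded Weyl modules, and Section 6 concludes.

**Contents.**

1. The Fock space.
2. The quantized Schur algebra.
3. The affine Hecke algebra.
4. Flag varieties.
5. The grading of the Weyl modules.
6. Proof of the Decomposition Conjecture.

**0.2.** If $n=1$, the Schur algebra is semisimple and $\mathbf b^+_\lambda=|\lambda\rangle$, so we assume $n\geq2$. The Schur algebra is split over $\mathbb Q(\zeta)$, where $\zeta$ is the root of unity, so we work over $\mathbb C$.

Put $I=\mathbb Z/n\mathbb Z$ and write $\equiv$ for congruence modulo $n$. The symbol $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise. For integers or residues $i,j$ set
$$\epsilon(i,j)=[j\equiv i+1]-[j\equiv i].$$
For a graded space $M$ set $\dim_vM=\sum_kv^k\dim M^k$.

Fix $l\geq1$. A composition $a$ of $l$, with positive parts, cuts $\{1,\dots,l\}$ into consecutive blocks. Let $a(k)$ be the number of the block containing $k$, and let $\mathfrak S_a\subset\mathfrak S_l$ be the Young subgroup. Put $\omega=(1^l)$. A *type* above $a$ is a sequence $\mathbf a=(\alpha_1,\alpha_2,\dots)$ of multisets of residues with $|\alpha_r|=a_r$.

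The rows of a diagram are numbered downwards. The content of a box is its column number minus its row number. For boxes $\gamma,\delta$, we evaluate $\epsilon(\gamma,\delta)$ on the contents. A semistandard tableau has type $\mathbf a$ if $\alpha_r$ is the multiset of contents, modulo $n$, of the boxes with entry $r$. Let $\tau^\lambda$ be the tableau of shape $\lambda$ whose $r$-th row is filled with $r$, and let $\mathbf a^\lambda$ be its type.

## 1. The Fock space.

**1.1.** Let $U$ be the $\mathbb Q(v)$-vector space with basis $u_i$, $i\in\mathbb Z$. Let $z_1,z_2$ be the operators on $U\otimes U$ which add $n$ to the first and to the second index. Put
$$\theta_{ii}=u_i\otimes u_i,\qquad \theta_{ij}=u_i\otimes u_j+v^{-1}u_j\otimes u_i\quad(0<j-i<n).$$
Let $\Omega$ be the span of the vectors $(z_1^m+z_2^m)\theta_{ij}$, with $m\geq0$ and $0\le j-i<n$. Since $z_1z_2\theta_{ij}=\theta_{i+n,j+n}$, it is stable under all symmetric polynomials in $z_1,z_2$.

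The space $\bigwedge^l$ is the quotient of $U^{\otimes l}$ by the copies of $\Omega$ in adjacent positions. Explicitly, $u_i\wedge u_j=-u_j\wedge u_i$ if $i\equiv j$, and
$$u_i\wedge u_j+v^{-1}u_j\wedge u_i+u_{j-r}\wedge u_{i+r}+v^{-1}u_{i+r}\wedge u_{j-r}=0$$
if $j-i>0$ has remainder $r\neq0$ modulo $n$. By induction on $j-i$, these are the straightening rules of [LT, Section 2]. The wedges with strictly decreasing indices form a basis [KMS, Proposition 1.3]. For a partition $\lambda$ of size at most $l$, let $|\lambda\rangle$ be the wedge with indices $i_k=\lambda_k+1-k$.

For $\mathbf i\in\mathbb Z^l$ let $\kappa(\mathbf i)$ be the number of pairs $j<k$ with $i_j\not\equiv i_k$. Define a map on $U^{\otimes l}$, semilinear with respect to $v\mapsto v^{-1}$, by
$$\psi(u_{i_1}\otimes\cdots\otimes u_{i_l})=(-1)^{l(l-1)/2}\,v^{\kappa(\mathbf i)}\,u_{i_l}\otimes\cdots\otimes u_{i_1}.$$
For $l=2$ it exchanges $z_1,z_2$ and rescales each $\theta_{ij}$. Hence it descends to $\bigwedge^l$ for every $l$. On the span of the $|\lambda\rangle$ it is the involution of [LT, Section 3], and it fixes $|\emptyset\rangle$. The vector $\mathbf b^+_\mu$ is the unique one such that
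$$\psi(\mathbf b^+_\mu)=\mathbf b^+_\mu,\qquad \mathbf b^+_\mu\in|\mu\rangle+\sum_\lambda v\mathbb Z[v]\,|\lambda\rangle\tag{a}$$
(see [LT, Theorem 4.1]).

**1.2.** For $J\subset\{1,\dots,l\}$ let $\mathbf i+J$ be obtained by adding $1$ to $i_k$ for each $k\in J$. For a multiset of residues $\alpha$, define an operator on $U^{\otimes l}$ by
$$\mathbf f_\alpha u_{\mathbf i}=\sum_Jv^{N(\mathbf i,J)}u_{\mathbf i+J},\qquad N(\mathbf i,J)=-\sum_{j<k,\ j\notin J,\ k\in J}\epsilon(i_k,i_j).$$
The sum is over the sets $J$ such that the residues of the $-i_k$, $k\in J$, form the multiset $\alpha$.

**Lemma.** *The operator $\mathbf f_\alpha$ descends to $\bigwedge^l$ and commutes with $\psi$.*

*Proof.* Fix two adjacent positions. Consider the terms of $N(\mathbf i,J)$ which involve some other position. Their sum depends on the two fixed positions only through the multisets of raised and of unraised residues there. So for the first claim we may take $l=2$.

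Then $\mathbf f_\alpha$ commutes with $z_1,z_2$, and it suffices to check that $\mathbf f_\alpha\theta_{ij}\in\Omega$. Raising both indices gives $\theta_{i+1,j+1}$. Raising one index of $\theta_{ii}$ gives $v\theta_{i,i+1}$. Now let $0<j-i<n$.

- Raising $i$ gives $\theta_{i+1,j}$ if $j>i+1$, and $(1+v^{-2})\theta_{jj}$ if $j=i+1$.
- Raising $j$ gives $\theta_{i,j+1}$ if $j+1<i+n$, and $v^{-1}(z_1+z_2)\theta_{ii}$ if $j+1=i+n$.

For the second claim, note that the sum of $N(\mathbf i,J)$ and of the same number for the reversed data is
$$-\sum_{j\notin J,\ k\in J}\epsilon(i_k,i_j)=\kappa(\mathbf i+J)-\kappa(\mathbf i).\qquad\square$$

**1.3.** If $\mathbf i$ is strictly decreasing, then $\mathbf i+J$ is strictly decreasing or has two equal adjacent entries. In the second case the wedge vanishes. So $\mathbf f_\alpha$ sends $|\nu'\rangle$ to a combination of the $|\lambda'\rangle$ such that $\lambda/\nu$ is a horizontal strip. The box added in column $k$ has content $-i_k$. Therefore, for a type $\mathbf a=(\alpha_1,\dots,\alpha_s)$,
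$$\mathbf f_{\mathbf a}:=\mathbf f_{\alpha_s}\cdots\mathbf f_{\alpha_1}|\emptyset\rangle=\sum_{\lambda\vdash l}\ \sum_\tau v^{N(\tau)}|\lambda'\rangle.\tag{a}$$
Here $\tau$ runs over the semistandard tableaux of shape $\lambda$ and type $\mathbf a$, and $N(\tau)$ is the sum of the exponents $N(\mathbf i,J)$ over the $s$ steps. Lemma 1.2 gives $\psi(\mathbf f_{\mathbf a})=\mathbf f_{\mathbf a}$. Also $N(\tau^\lambda)=0$, since in that case each $J$ is an initial segment.

## 2. The quantized Schur algebra.

**2.1.** Put $R=\mathbb C[[\hbar]]$, $K=\mathbb C((\hbar))$ and $q=\zeta e^\hbar$. Let $H$ be the Hecke algebra of $\mathfrak S_l$ over $R$, with $(T_k-q)(T_k+1)=0$. Its Jucys-Murphy elements are $Y_1=1$ and $Y_{k+1}=q^{-1}T_kY_kT_k$. Set
$$\sigma_a=\sum_{w\in\mathfrak S_a}T_w,\qquad S=\operatorname{End}_H\Big(\bigoplus_a\sigma_aH\Big),\qquad \bar S=S/\hbar S.$$
Let $1_a\in S$ be the projector onto $\sigma_aH$. The algebra $\bar S$ is Morita equivalent to the Schur algebra of [VV, Section 11], with $\zeta=\varepsilon^{-2}$. The modules denoted there by $M_\lambda$ and $L_\mu$ correspond to our $\bar W^{\lambda'}$ and $L^{\mu'}$.

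Suppose that $b$ refines $a$. The *split* is the inclusion $\sigma_aH\subset\sigma_bH$. The *merge* $\sigma_bH\to\sigma_aH$ is left multiplication by $\sum T_w$, where $w$ runs over the shortest representatives of $\mathfrak S_a/\mathfrak S_b$.

**2.2.** We use the following classical facts. For (a), (b), (c) see [M, Chapters 3 and 4]. For (d) see [B, Theorem 6.3], or [Du], as divided powers of Chevalley generators factor into a split and a merge.

(a) For $\lambda\vdash l$, the weight space $W_a^\lambda=1_aW^\lambda$ of the Weyl module has an $R$-basis $m_\tau$, indexed by the semistandard tableaux of shape $\lambda$ and weight $a$. In particular $W^\lambda_\lambda=Rm$ with $m=m_{\tau^\lambda}$, and $W^\lambda_\nu=0$ unless $\lambda\trianglerighteq\nu$. The vector $m$ generates $W^\lambda$, and $K\otimes W^\lambda$ is simple. The module $\bar W^\lambda=W^\lambda/\hbar W^\lambda$ has a simple head $L^\lambda$. The $L^\lambda$ are the distinct simple $\bar S$-modules.

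(b) The split embeds $W^\lambda_a$ in the Specht module $W^\lambda_\omega$. It sends $m_\tau$ to $\sum m_{\mathfrak t}$, the sum over the standard tableaux $\mathfrak t$ which become $\tau$ when each entry $k$ is replaced by $a(k)$. The least dominant of them, denoted $\mathfrak t(\tau)$, numbers equal entries of $\tau$ from left to right.

(c) The space $K\otimes W^\lambda_\omega$ has a seminormal basis
$$\xi_{\mathfrak t}\in m_{\mathfrak t}+\sum_{\mathfrak s\triangleright\mathfrak t}Km_{\mathfrak s},\qquad Y_k\xi_{\mathfrak t}=q^{\mathrm{ct}_k(\mathfrak t)}\xi_{\mathfrak t},$$
where $\mathrm{ct}_k(\mathfrak t)$ is the content of the box containing $k$. These contents determine $\mathfrak t$. If $\mathfrak s=s_k\mathfrak t$ is standard and $\mathfrak s\triangleleft\mathfrak t$, then $T_k\xi_{\mathfrak t}\in\xi_{\mathfrak s}+K\xi_{\mathfrak t}$.

(d) The splits and the merges generate $S$ over $R$.

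## 3. The affine Hecke algebra.

**3.1.** Consider the graded ring
$$P=\bigoplus_{\mathbf i\in I^l}\mathbb C[\hbar,x_1,\dots,x_l]\,e_{\mathbf i},$$
where the $e_{\mathbf i}$ are orthogonal idempotents and $\hbar,x_k$ have degree $2$. The group $\mathfrak S_l$ permutes the $x_k$ and the $e_{\mathbf i}$. Put $P_a=P^{\mathfrak S_a}$ and $Z=P^{\mathfrak S_l}$. A hat denotes completion with respect to the degree.

The elements $X_k=\sum_{\mathbf i}\zeta^{i_k}\exp(x_k)e_{\mathbf i}$ identify $\hat P$ with the completion of $R[X_1,\dots,X_l]$ along the ideal $(\hbar,X_1^n-1,\dots,X_l^n-1)$. For $j\neq k$ put
$$p_{jk}=\sum_{\mathbf i}(\hbar+x_j-x_k)^{[i_k\equiv i_j+1]}e_{\mathbf i},\qquad p^0_{jk}=\sum_{\mathbf i}(x_j-x_k)^{[i_k\equiv i_j]}e_{\mathbf i},\qquad c_{jk}=\frac{qX_j-X_k}{X_j-X_k}.$$
Then
$$qX_j-X_k\in\hat P^\times p_{jk},\qquad X_j-X_k\in\hat P^\times p^0_{jk}.\tag{a}$$
The $p_{jk}$, for all ordered pairs $(j,k)$, are pairwise coprime in each factor of $\hat P$.

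The Demazure-Lusztig operators $T_k=q+c_{k,k+1}(s_k-1)$ and the $X_k$ define the faithful polynomial representation of the affine Hecke algebra, with $T_kX_kT_k=qX_{k+1}$. Its completion is
$$\hat H=\bigoplus_w\hat PT_w=\bigoplus_wT_w\hat P\subset\operatorname{End}_{\hat Z}(\hat P).$$
By 2.2.c each $Y_k^n-1$ is nilpotent modulo $\hbar$. So the evaluation map $T_k\mapsto T_k$, $X_k\mapsto Y_k$ extends continuously to $\mathrm{ev}:\hat H\to H$. On $\xi_{\mathfrak t}$ the element $x_k$ acts by $\mathrm{ct}_k(\mathfrak t)\hbar$. The idempotent $e_{\mathbf i}$ acts by $1$ if $i_k\equiv\mathrm{ct}_k(\mathfrak t)$ for all $k$, and by $0$ otherwise.

**3.2.** Set $\Delta=\prod_{j<k}(qX_j-X_k)$.

**Lemma.** *An operator $D\in\operatorname{End}_{\hat Z}(\hat P)$ lies in $\hat H$ if and only if it preserves $\Delta\hat P$.*

*Proof.* The element $\Delta$ is the product of $qX_k-X_{k+1}$ and an $s_k$-invariant. The operator $T_k-q$ commutes with $s_k$-invariants and takes values in $(qX_k-X_{k+1})\hat P$. So $\hat H$ preserves $\Delta\hat P$.

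Conversely, let $\partial_w$ be the divided difference operators in the variables $X_k$. They form a basis of the endomorphisms of $R[X_1,\dots,X_l]$ over its invariants [D]. By base change, $\operatorname{End}_{\hat Z}(\hat P)=\bigoplus_w\hat P\partial_w$. Let $D=\sum g_w\partial_w$ preserve $\Delta\hat P$, and choose $w$ of maximal length with $g_w\neq0$.

The operator $\Delta^{-1}D\Delta$ preserves $\hat P$, and its coefficient on $\partial_w$ is $g_w\,w(\Delta)/\Delta$. This element therefore lies in $\hat P$. We have
$$\frac{w(\Delta)}{\Delta}=\prod\frac{qX_k-X_j}{qX_j-X_k},$$
the product being over the pairs $j<k$ with $w^{-1}(j)>w^{-1}(k)$. By coprimality, $\prod(qX_j-X_k)$ divides $g_w$. But $T_w$ equals $\pm\prod(qX_j-X_k)\,\partial_w$ plus shorter terms. So we can remove the term $g_w\partial_w$ by subtracting an element of $\hat PT_w$, and conclude by induction. $\square$

**3.3.** Let $\Delta_a\in P_a$ be the product of the $p_{jk}$ with $j\neq k$ and $a(j)\leq a(k)$. By invariance and coprimality,
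$$\hat P_a\cap\Delta\hat P=\Delta_a\hat P_a.$$
Let $\mathbf B$ be the algebra of $Z$-linear endomorphisms of $\bigoplus_aP_a$ which preserve $\bigoplus_a\Delta_aP_a$. It is graded, in even degrees. Define $\hat{\mathbf B}\supset\mathbf B$ in the same way from $\hat Z$ and the $\hat P_a$.

The algebra $\mathbf B$ contains the projectors $1_a$, the multiplications by $P_a$, and the inclusions $P_a\subset P_b$ for $b$ refining $a$. Lemma 3.2 says that $1_\omega\hat{\mathbf B}1_\omega=\hat H$. For $b$ refining $a$ and $f\in\hat P_b$, put
$$M_{ab}(f)=\sum_{w\in\mathfrak S_a/\mathfrak S_b}w\Big(f\prod_{a(j)=a(k),\ b(j)>b(k)}c_{jk}\Big).\tag{a}$$

**Proposition.** *There is a homomorphism of $R$-algebras $\rho:\hat{\mathbf B}\to S$ which sends $1_a$ to $1_a$, restricts to $\mathrm{ev}$ on $\hat H$, and sends the inclusions to the splits. The operators $M_{ab}$ lie in $\hat{\mathbf B}$, and $\rho$ sends them to the merges.*

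*Proof.* An element $f\in\hat P$ is $s_k$-invariant if and only if $T_kf=qf$. By Lemma 3.2, and since $\hat H$ is free over $H$,
$$1_a\hat{\mathbf B}1_\omega=\{h\in\hat H\mid T_kh=qh\ \text{ for all }s_k\in\mathfrak S_a\}=\sigma_a\hat H.$$
Thus $\hat{\mathbf B}$ acts by composition on the right $\hat H$-module $\bigoplus_a\sigma_a\hat H$. Tensoring with $H$ along $\mathrm{ev}$ gives an action on the right $H$-module $\bigoplus_a\sigma_aH$. This defines $\rho$, and the first assertions follow.

The operator $\sigma_a$ on $\hat P$ has $\mathfrak S_a$-invariant values. So it has the form $f\mapsto\sum_{w\in\mathfrak S_a}w(gf)$ for some fraction $g$. Comparing the coefficients of the longest element shows that $\sigma_a=M_{a\omega}$.

Write $\sigma_a=h\sigma_b$, with $h=\sum T_w$ as in 2.1. Formula (a) gives $M_{ab}M_{b\omega}=M_{a\omega}$, that is, $M_{ab}\sigma_b=h\sigma_b$. On $\hat P_b$ the operator $\sigma_b$ is multiplication by a nonzero element of $R$. Hence $M_{ab}$ is the restriction of $h$ to $\hat P_b$. So it preserves divisibility by $\Delta$, and it induces the merge. $\square$

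## 4. Flag varieties.

**4.1.** For a type $\mathbf a$ above $a$, let $e_{\mathbf a}\in P_a$ be the sum of the $e_{\mathbf i}$ such that the residues of $\mathbf i$ in the $r$-th block form $\alpha_r$, for each $r$.

Fix an $I$-graded complex vector space $V$ of dimension $l$, and put
$$E=\bigoplus_{i\in I}\operatorname{Hom}(V_{i+1},V_i),\qquad G=\prod_{i\in I}GL(V_i)\times\mathbb C^\times.$$
The last factor scales $E$ with weight $\hbar$. Let $\mathbf a$ be a type with $\sum_r\alpha_r=\dim V$. Let $F_{\mathbf a}$ be the variety of flags $(F^r)$ of graded subspaces of $V$ with $\dim F^r/F^{r-1}=\alpha_r$. Set
$$\tilde E_{\mathbf a}=\{(y,F)\in E\times F_{\mathbf a}\mid y(F^r)\subset F^r\text{ for all }r\}.$$
This is a vector bundle over $F_{\mathbf a}$, and the projection $\pi_{\mathbf a}:\tilde E_{\mathbf a}\to E$ is projective. We have $H^*_G(\tilde E_{\mathbf a})=e_{\mathbf a}P_a$.

Consider a coordinate flag, given by a basis with degrees $\mathbf i$. The weights of the fiber of $\tilde E_{\mathbf a}$ are the $\hbar+x_j-x_k$ with $i_k\equiv i_j+1$ and $a(j)\leq a(k)$. The tangent weights of $F_{\mathbf a}$ are the $x_j-x_k$ with $i_j\equiv i_k$ and $a(j)>a(k)$. Hence the Euler class of the bundle is $e_{\mathbf a}\Delta_a$, and
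$$d_{\mathbf a}:=\dim\tilde E_{\mathbf a}=\dim E-\sum_{a(j)>a(k)}\epsilon(i_j,i_k).\tag{a}$$
Put $\mathcal L_{\mathbf a}=\pi_{\mathbf a*}\mathbb C[d_{\mathbf a}]$ and $\mathcal L=\bigoplus_{\mathbf a}\mathcal L_{\mathbf a}$. Let $\mathbf A$ be the product, over all dimension vectors of total dimension $l$, of the graded algebras $\operatorname{Ext}^*_G(\mathcal L,\mathcal L)$. We write $e_{\mathbf a}$ also for the projector onto $\mathcal L_{\mathbf a}$.

**Proposition.** *The action on cohomology gives a homomorphism $\mathbf A\to\mathbf B$. It sends an element of degree $k$ in $e_{\mathbf b}\mathbf Ae_{\mathbf a}$ to an element of degree $k+d_{\mathbf b}-d_{\mathbf a}$. The composite map $\mathbf A\to\bar S$ is surjective.*

*Proof.* The sum of the spaces $H^*_G(E,\mathcal L)$ is $\bigoplus_aP_a$, up to the shifts $d_{\mathbf a}$. The sum of the rings $H_G^*(\mathrm{pt})$ is $Z$. So $\mathbf A$ acts $Z$-linearly, with the stated degrees.

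By functoriality, $\mathbf A$ preserves the image of the cohomology with supports in $\{0\}\subset E$. Since $\pi_{\mathbf a}^{-1}(0)$ is the zero section, the Thom isomorphism shows that this image is $\bigoplus_a\Delta_aP_a$. Thus we get a map $\mathbf A\to\mathbf B$.

Cup products give the multiplications by $P_a$. If $b$ refines $a$, forgetting subspaces gives proper maps $\tilde E_{\mathbf b}\to\tilde E_{\mathbf a}$ over $E$. Their pull-backs and Gysin maps are induced by elements of $\mathbf A$. Summed over the types, the pull-backs give the inclusion $P_a\subset P_b$. By the localization formula, the Gysin maps give the operator 3.3.a with $c_{jk}$ replaced by $p_{jk}/p^0_{jk}$.

By 3.1.a, the operator $M_{ab}$ is multiplication by a unit of $\hat P_b$ followed by this Gysin operator. By continuity, $\hat P_b$ and $P_b$ have the same image in $\bar S$. So the image of $\mathbf A$ contains all splits and merges, and 2.2.d applies. $\square$

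**4.2.** We use the decomposition theorem and the relative hard Lefschetz theorem in the following form ([BBD, 6.2.5 and 6.2.10], [BL, Section 5]).

*Let $\pi:X\to E$ be a projective morphism, equivariant for a connected linear algebraic group, with $X$ smooth and connected. Then $\pi_*\mathbb C[\dim X]$ is a finite sum of shifts $\mathcal I[k]$ of simple equivariant perverse sheaves, and $\mathcal I[k]$ and $\mathcal I[-k]$ have the same multiplicity.*

Apply this to each $\mathcal L_{\mathbf a}$. We get $\mathcal L=\bigoplus_{\mathcal I}L_{\mathcal I}\otimes\mathcal I$, where the $\mathcal I$ are distinct and the $L_{\mathcal I}$ are nonzero graded vector spaces, such that
$$\dim_ve_{\mathbf a}L_{\mathcal I}\ \text{ is invariant under }v\mapsto v^{-1}.\tag{a}$$
The algebra $\mathbf C=\bigoplus_{\mathcal I,\mathcal J}\operatorname{Ext}^*_G(\mathcal I,\mathcal J)$, summed over all dimension vectors, has no negative degrees. Its degree zero part is $\prod_{\mathcal I}\mathbb C$. Since
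$$\mathbf A=\bigoplus_{\mathcal I,\mathcal J}\operatorname{Hom}(L_{\mathcal I},L_{\mathcal J})\otimes\operatorname{Ext}_G^*(\mathcal I,\mathcal J),$$
the functor $M\mapsto\bigoplus_{\mathcal I}L_{\mathcal I}\otimes M_{\mathcal I}$ is a graded Morita equivalence from $\mathbf C$ to $\mathbf A$. In particular the $L_{\mathcal I}$ are distinct simple $\mathbf A$-modules.

**Lemma.** *Let $W$ be a finite dimensional graded $\mathbf A$-module whose ungraded head is simple. Then this head is a shift of some $L_{\mathcal I}$, say by $v^j$. Every other graded composition factor is a shift of some $L_{\mathcal J}$ by $v^k$ with $k>j$.*

*Proof.* Let $M$ be the corresponding $\mathbf C$-module. Its head is $M/\mathbf C^{>0}M$, which must be one dimensional. So $M$ is generated by a homogeneous vector, of degree $j$ say, and $\mathbf C^{>0}M$ lies in degrees $>j$. $\square$

## 5. The grading of the Weyl modules.

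**5.1.** Fix $\lambda\vdash l$ and view $W=W^\lambda$ as a $\hat{\mathbf B}$-module through $\rho$. By Proposition 4.1 and Nakayama's lemma, $\rho(\mathbf B)$ spans $S$ over $R$.

**Lemma.** *The $\mathbf B$-module $W^{gr}=\mathbf Bm$ has a grading with $\deg m=0$. It is free of finite rank over $\mathbb C[\hbar]$, and $R\otimes_{\mathbb C[\hbar]}W^{gr}=W$.*

*Proof.* Define a character $\chi:1_\lambda\mathbf B1_\lambda\to R$ by $Dm=\chi(D)m$. By 2.2.b and 2.2.c, the split sends $m$ to $\xi_{\mathfrak t(\tau^\lambda)}$. So 3.1 shows that $\chi$ restricts to a graded homomorphism $Z\to\mathbb C[\hbar]$.

Let $D\in1_\lambda\mathbf B1_\lambda$ have degree $2j$. As $P_\lambda$ is finite over $Z$, the operator $D$ satisfies a monic equation over $Z$. Taking a homogeneous component, we get
$$D^s+y_1D^{s-1}+\dots+y_s=0,\qquad y_k\in Z,\quad\deg y_k=2jk.$$
Hence $\hbar^{-j}\chi(D)\in K$ is algebraic over $\mathbb C$, so it lies in $\mathbb C$. Thus $\chi$ is a graded homomorphism to $\mathbb C[\hbar]$.

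Choose homogeneous elements $D_1,\dots,D_s\in1_\lambda\mathbf B$ whose images span $1_\lambda S$ over $R$. Since $K\otimes W$ is simple, the map
$$\iota:W\to(Rm)^s=R^s,\qquad w\mapsto(D_kw)_k$$
is injective. Give the $k$-th basis vector the degree $-\deg D_k$. If $D\in\mathbf B1_\lambda$ is homogeneous, then $\iota(Dm)=(\chi(D_kD))_k$ lies in $\mathbb C[\hbar]^s$ and is homogeneous of degree $\deg D$. So $\iota$ identifies $W^{gr}$ with a graded submodule of $\mathbb C[\hbar]^s$, and $\mathbf B$ acts compatibly with the grading. Finally $R\otimes W^{gr}\to W$ is injective by flatness, and surjective because $Sm=W$. $\square$

**5.2.** Say that $\gamma$ is *below* $\delta$ if it lies in a strictly lower row. For a standard tableau $\mathfrak t$ put
$$h(\mathfrak t)=\sum_{\gamma\text{ below }\delta}[\mathfrak t(\gamma)<\mathfrak t(\delta)]\,\epsilon(\gamma,\delta).$$

**Lemma.** *The $\mathbb C[\hbar]$-module $e_{\mathbf a}W^{gr}$ has a homogeneous basis indexed by the semistandard tableaux $\tau$ of shape $\lambda$ and type $\mathbf a$. The vector indexed by $\tau$ has degree $2h(\mathfrak t(\tau))$.*

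*Proof.* The degree zero part of $W_\omega^{gr}[\hbar^{-1}]$ is a $\mathbb C$-form of $K\otimes W_\omega$. It is stable under the operators $x_k/\hbar$. These have integer eigenvalues, and their joint eigenspaces are the lines $K\xi_{\mathfrak t}$. So each of these lines contains a nonzero vector $\eta_{\mathfrak t}$ of degree zero. We claim that
$$\xi_{\mathfrak t}\in R^\times\hbar^{h(\mathfrak t)}\eta_{\mathfrak t}.\tag{a}$$

This holds for $\mathfrak t(\tau^\lambda)$, since $\deg m=0$. In any other standard tableau $\mathfrak s$, some entry $k$ lies below $k+1$. Let $\gamma,\delta$ be the boxes of these two entries. Then $\mathfrak t=s_k\mathfrak s$ is standard, $\mathfrak t\triangleright\mathfrak s$, and $h(\mathfrak s)=h(\mathfrak t)+\epsilon(\gamma,\delta)$. The element
$$\phi=(qX_k-X_{k+1})s_k=(X_k-X_{k+1})T_k+(q-1)X_{k+1}\in\hat H$$
maps $K\xi_{\mathfrak t}$ into $K\xi_{\mathfrak s}$. So 2.2.c gives $\phi\,\xi_{\mathfrak t}=(X_k-X_{k+1})\xi_{\mathfrak s}$. By 3.1.a the operator $p_{k,k+1}s_k$ lies in $\mathbf B$, and
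$$(p_{k,k+1}s_k)\,\xi_{\mathfrak t}\in R^\times p^0_{k,k+1}\,\xi_{\mathfrak s}.$$
Let $i,j$ be the contents of $\gamma,\delta$; they are distinct. The operator on the left raises the degree of $\eta_{\mathfrak t}$ by $2[j\equiv i+1]$. The element $p^0_{k,k+1}$ acts on $\xi_{\mathfrak s}$ by a nonzero complex multiple of $\hbar^{[j\equiv i]}$. Hence (a) for $\mathfrak t$ implies (a) for $\mathfrak s$, and the claim follows by induction.

The split has degree zero, so it embeds $W_a^{gr}$ in $W_\omega^{gr}$ as a graded $P_a$-submodule. List the standard tableaux as $\mathfrak t_1,\mathfrak t_2,\dots$, more dominant ones first. Filter $W_a^{gr}$ by the graded $P_a$-submodules
$$\Phi_r=W_a^{gr}\cap\sum_{s\leq r}\mathbb C[\hbar^{\pm1}]\,\eta_{\mathfrak t_s}.$$
By flatness, $R\otimes\Phi_r=W_a\cap\sum_{s\le r}K\xi_{\mathfrak t_s}$. By 2.2.b and 2.2.c, the basis of $W_a$ satisfies
$$m_\tau\in\xi_{\mathfrak t(\tau)}+\sum_{\mathfrak s\triangleright\mathfrak t(\tau)}K\xi_{\mathfrak s}.$$
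So $R\otimes(\Phi_r/\Phi_{r-1})$ is $R\,\xi_{\mathfrak t(\tau)}$ if $\mathfrak t_r=\mathfrak t(\tau)$ for some $\tau$, and is zero otherwise. In the first case, (a) shows that $\Phi_r/\Phi_{r-1}$ is free on one generator of degree $2h(\mathfrak t(\tau))$. The idempotent $e_{\mathbf a}$ acts on it by $1$ if $\tau$ has type $\mathbf a$, and by $0$ otherwise. $\square$

**5.3.** Add $d_{\mathbf a^\lambda}-d_{\mathbf a}$ to the degrees in $e_{\mathbf a}W^{gr}$. By Proposition 4.1, this makes $\bar W^\lambda=W^{gr}/\hbar W^{gr}$ a graded $\mathbf A$-module, with $m$ still in degree zero.

**Proposition.** *For every type $\mathbf a$ we have* $\ \mathbf f_{\mathbf a}=\sum_{\lambda\vdash l}\dim_v(e_{\mathbf a}\bar W^\lambda)\,|\lambda'\rangle$.

*Proof.* Fix $\lambda$. For a semistandard tableau $\tau$ of type $\mathbf a$, put $\deg\tau=2h(\mathfrak t(\tau))+d_{\mathbf a^\lambda}-d_{\mathbf a}$. By 1.3.a and Lemma 5.2, we must show that $\deg\tau=N(\tau)$. Both sides vanish for $\tau^\lambda$. So it suffices to prove equality up to a constant depending only on $\lambda$, which we denote by $\doteq$.

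If $\gamma$ is below $\delta$, then $\gamma$ precedes $\delta$ in $\mathfrak t(\tau)$ exactly when $\tau(\gamma)\leq\tau(\delta)$. Together with 4.1.a, this gives
$$\deg\tau\doteq2\sum_{\gamma\text{ below }\delta}[\tau(\gamma)\leq\tau(\delta)]\,\epsilon(\gamma,\delta)+\sum_{\gamma,\delta}[\tau(\gamma)>\tau(\delta)]\,\epsilon(\gamma,\delta).$$
Write $\gamma\prec\delta$ if the column of $\gamma$ is strictly to the left of that of $\delta$. In the first sum we may replace "below" by $\prec$. Indeed, if $\gamma$ is below $\delta$ and weakly to its right, the bracket is always $0$. If $\gamma\prec\delta$ and $\gamma$ is not below $\delta$, it is always $1$. In the second sum, the pairs lying in one column contribute a constant. Therefore
$$\deg\tau\doteq\sum_{\gamma\prec\delta}\Big([\tau(\gamma)\leq\tau(\delta)]\,\epsilon(\gamma,\delta)+[\tau(\gamma)<\tau(\delta)]\,\epsilon(\delta,\gamma)\Big).\tag{a}$$

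Fix a box $\delta$ in column $k$, of content $c$, and a column $j<k$. Let $\mathbf i\mapsto\mathbf i'=\mathbf i+J$ be the step of 1.3 which adds $\delta$, so that $c=-i_k$. The boxes of column $j$ with entry $<\tau(\delta)$ have contents $1-i_j,\dots,j-1$. Those with entry $\leq\tau(\delta)$ have contents $1-i'_j,\dots,j-1$. So the sum in (a) over the boxes $\gamma$ of column $j$ telescopes to
$$\big([c\equiv j]-[c\equiv1-i_j']\big)+\big([c\equiv-i_j]-[c\equiv j-1]\big).$$
The terms $[c\equiv j]$ and $[c\equiv j-1]$ do not depend on $\tau$. The rest is $[i_j\equiv i_k]-[i_j'\equiv i_k+1]$. This is $0$ if $j\in J$, and $-\epsilon(i_k,i_j)$ if $j\notin J$. Summing over $\delta$ and $j$ gives $N(\tau)$. $\square$

## 6. Proof of the Decomposition Conjecture.

**Theorem.** *For all partitions $\lambda,\mu$ of $l$ we have $[\bar W^\lambda:L^\mu]=e^+_{\lambda'\mu'}(1)$. More precisely, $e^+_{\lambda'\mu'}(v)$ is the graded multiplicity of $L^\mu$ in $\bar W^\lambda$.*

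*Proof.* The map $\mathbf A\to\bar S$ is surjective. So $\bar W^\lambda$ has the same submodules over both algebras, and Lemma 4.2 applies to it. Its head $L^\lambda$ is some $L_{\mathcal I}$ shifted by $v^j$. The space $e_{\mathbf a^\lambda}L^\lambda$ is spanned by the image of $m$, which has degree zero. By 4.2.a we get $j=0$.

Thus each $L^\mu$ is one of the $L_{\mathcal I}$, with its own grading. Lemma 4.2 shows that the graded multiplicity $d_{\lambda\mu}(v)$ of $L^\mu$ in $\bar W^\lambda$ satisfies
$$d_{\lambda\mu}(v)\in\delta_{\lambda\mu}+v\,\mathbb N[v],\qquad d_{\lambda\mu}(1)=[\bar W^\lambda:L^\mu].\tag{a}$$
Set $\mathbf g_\mu=\sum_\lambda d_{\lambda\mu}(v)\,|\lambda'\rangle$. Proposition 5.3 becomes
$$\mathbf f_{\mathbf a}=\sum_\mu\dim_v(e_{\mathbf a}L^\mu)\,\mathbf g_\mu.$$
Take $\mathbf a=\mathbf a^\nu$. By 2.2.a we obtain
$$\mathbf f_{\mathbf a^\nu}=\mathbf g_\nu+\sum_{\mu\triangleright\nu}\dim_v(e_{\mathbf a^\nu}L^\mu)\,\mathbf g_\mu.$$
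The left hand side is fixed by $\psi$, by 1.3. The coefficients are invariant under $v\mapsto v^{-1}$, by 4.2.a. Descending induction on $\nu$ gives $\psi(\mathbf g_\nu)=\mathbf g_\nu$.

In view of (a), the vector $\mathbf g_\nu$ has the two properties 1.1.a which characterize $\mathbf b^+_{\nu'}$. Hence $d_{\lambda\nu}(v)=e^+_{\lambda'\nu'}(v)$. $\square$
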